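\documentclass[leqno,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathcal D}
\newcommand{\Db}{\mathcal Db}
\newcommand{\W}{\mathcal W}
\newcommand{\I}{\mathcal I}
\newcommand{\Sc}{\mathcal S}
\newcommand{\T}{\mathcal T}
\newcommand{\M}{\mathscr M}
\newcommand{\Lb}{\mathscr L_\bullet}
\newcommand{\Sol}{\operatorname{Sol}}
\newcommand{\Dol}{\operatorname{Dol}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\dist}{\operatorname{dist}}

\title{Finiteness and index theorems for Gevrey and ultradistribution solutions of holonomic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

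\begin{document}
\maketitle

\begin{abstract}
We prove that the solutions of an arbitrary holonomic system in Gevrey Whitney jets on a closed subanalytic set, or in ultradistributions supported by such a set, form $\R$-constructible complexes. This holds in every dimension, for every real order, for the Beurling and Roumieu types, and for the stratified spaces of Honda and Morando. Then we show that, between the analytic class and the $\mathscr C^\infty$ class, these complexes change locally at only finitely many orders, all rational. Finally, we give a topological formula for the index, and we express the ultradistribution solutions through the irregular Riemann--Hilbert correspondence.
\end{abstract}

{\small\noindent\textit{2020 MSC.} Primary 32C38; Secondary 46F05, 32B20, 35A27.

\noindent\textit{Keywords and phrases:} holonomic $\D$-modules, ultradistributions, Whitney jets, irregular singularities.}

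\tableofcontents

\section*{Introduction}

For an ordinary differential equation with an irregular singularity, the role of the Gevrey classes is well understood. H.~Komatsu \cite{Ko} compared hyperfunction and ultradistribution solutions. J.-P.~Ramis \cite{Ra} proved that the equation has an index on Gevrey series of each order, and that this index jumps only at finitely many rational orders. N.~Honda \cite{Ho2} singled out the extension of these results to several variables as an important problem. With systems of equations in view, Honda and G.~Morando \cite{HM} constructed spaces of Gevrey jets and of ultradistributions attached to subanalytic sets, and left their application to such systems open.

The aim of this article is to prove the finiteness, rationality and index theorems for all holonomic systems. Let $M$ be a real analytic manifold with complexification $X$, let $\M$ be a holonomic $\D_X$-module and let $Z\subset M$ be closed and subanalytic. We order the analytic, Beurling, Roumieu and smooth classes by inclusion:
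\[
\{1\}<(s)<\{s\}<(s')<\infty\qquad(1<s<s'<\infty).
\]
Our main result (Theorem \ref{thm:main}) says that, for every class $*$, the complexes
\[
R\mathcal Hom_{\D_X}(\M,\W^*_Z),\qquad R\mathcal Hom_{\D_X}(\M,\Gamma_Z\Db^*)
\]
of Whitney jet and ultradistribution solutions are $\R$-constructible, as are their stratified variants. Moreover, over a relatively compact open set, they change only in the passage from $(s)$ to $\{s\}$, for $s$ in a finite set of rational numbers. No assumption is made on the irregularity of $\M$.

In particular, tempered and tempered-stratified ultradistribution solutions are finite dimensional in every degree. Also, every germ of a smooth non-analytic holonomic function has an exact rational Gevrey order, and so does every germ of a holonomic hyperfunction which is not a distribution. We compute the index as a sum of Euler characteristics (Theorem \ref{thm:index}), and the solution spaces from the enhanced solution complex of $\M$ (Theorem \ref{thm:RH}).

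The usual tools of the $\mathscr C^\infty$ theory fail for a fixed Gevrey order. Jets do not glue along subanalytic sets \cite{HM}, and the ideal generated by an analytic function need not be closed \cite{Th}. We therefore move the problem to $X$, where a Gevrey class becomes a weight $\exp(-L\dist(z,Z)^{-1/(s-1)})$. We then allow arbitrary weights definable in a polynomially bounded o-minimal structure. This larger family is stable under restriction to strata and under blowing up, so the theorem of K.~Kedlaya and T.~Mochizuki applies. The critical orders appear as the rates of decay of the critical values of $\dist(\cdot,Z)$ on the level sets of the exponential factors. This description is geometric; we do not give an algebraic one.

Several cases were known. Constructibility for the class $\{1\}$ follows from M.~Kashiwara's theorem \cite{Ka}. For the class $\infty$ it follows from the work of Morando \cite{Mor} and of A.~D'Agnolo and Kashiwara \cite{DK}, whose reduction to exponential connections we follow. Honda \cite{Ho1,Ho2} and S.~Yamazaki \cite{Ya} proved comparison and solvability theorems for orders restricted by the irregularity. Z.~Mebkhout and Y.~Laurent \cite{Me,LM} proved finiteness and rationality for formal Gevrey series along a smooth complex hypersurface. Sheaves with Gevrey growth were constructed in \cite{GS}, and a refinement of nearby cycles by exponential growth is proposed in \cite{Sa2}. To our knowledge, Theorem \ref{thm:main} is new in dimension $\ge2$ even for $Z=M$.

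{\bf Section \ref{sec:review}} collects the results that we quote and gives an example. In {\bf Section \ref{sec:weights}} we resolve jets by weighted Dolbeault complexes and reduce weighted solutions to relative homology. {\bf Section \ref{sec:sol}} contains the main theorems. {\bf Appendix \ref{sec:app}} proves a de Rham theorem with exponential weights, used in Section \ref{sec:weights}.

\section{Notations and review on ultradistributions and holonomic modules}\label{sec:review}

Throughout, $n=\dim M$, homology has complex coefficients, and
\[
\Sol(\mathcal F):=R\mathcal Hom_{\D_X}(\M,\mathcal F).
\]
We denote by $\M^\vee$ the dual holonomic module, and by $\Dol\mathcal F$ the complex of $(0,\bullet)$-forms with coefficients in $\mathcal F$.

\subsection{Jets and ultradistributions}

For $1<s<\infty$ put $\sigma=1/(s-1)$. A function is of class $(s)$ (resp.\ $\{s\}$) if locally $|\partial^\alpha f|\le C_hh^{|\alpha|}|\alpha|!^s$ for every (resp.\ some) $h>0$. We call these the Gevrey classes. We say that $s$ \emph{separates} two classes $*\le *'$ if $*\le(s)$ and $\{s\}\le *'$.

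Let $\mathscr C^*$ and $\Db^*$ be the sheaves of functions and ultradistributions of class $*$ on $M$. Thus $\Db^{\{1\}}$ is the sheaf of hyperfunctions and $\Db^\infty$ that of distributions. The sheaf $\W^*_Z$ of Whitney jets is the quotient of $\mathscr C^*$ by the functions flat on $Z$. In particular, $\W^{\{1\}}_Z$ is the sheaf of analytic germs along $Z$.

Let $A_i$ be the closures of the strata of a $1$-regular stratification of $Z$. The sheaves of stratified jets and ultradistributions of \cite[\S2.2, \S2.4]{HM} are
\begin{equation}\label{eq:strat}
\Sc\W^*_Z=\ker\Big(\bigoplus_i\W^*_{A_i}\to\bigoplus_{i<j}\W^*_{A_i\cap A_j}\Big),\qquad
\Sc\Db^*_{[Z]}=\sum_i\Gamma_{A_i}\Db^*.
\end{equation}
They do not depend on the stratification. For $*=\{1\}$, and for $*=\infty$ by \L ojasiewicz's theorem, they equal $\W^*_Z$ and $\Gamma_Z\Db^*$.

For compact $Z\subset\R^n$, the sheaves $\W^*_Z$ and $\Sc\W^*_Z$ have no higher cohomology, and their global sections are FS or DFS spaces. The duals of these spaces are the global sections of $\Gamma_Z\Db^*$ and $\Sc\Db^*_{[Z]}$. This is classical for the two extreme classes; for the others see \cite[\S1.2 and Theorem 2.4.3]{HM}. Recall also that a bounded complex of FS spaces, or of DFS spaces, has finite dimensional cohomology if and only if its dual does. In that case the differentials have closed range and the cohomologies are dual.

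Let $\mathbb D$ denote Verdier duality. For a bounded complex $\mathcal K$ of sheaves on an open set $O\subset\R^m$, the sheaf $\mathcal H^{-j}\mathbb D\mathcal K$ is associated with the presheaf $\Omega\mapsto H^j_c(\Omega;\mathcal K)^\vee$ on balls.

\begin{lemma}\label{lem:dual}
If $\mathbb D\mathcal K$ is zero (resp.\ $\R$-constructible), so is $\mathcal K$.
\end{lemma}

\begin{proof}
If $\mathbb D\mathcal K=0$, then $R\Gamma_c(O;\mathcal K)$ and $R\Gamma_c(O\setminus\{x\};\mathcal K)$ vanish, so $\mathcal K_x=0$. If $\mathbb D\mathcal K$ is constructible, the dual of $\mathcal K\to\mathbb D\mathbb D\mathcal K$ is a left inverse of the biduality isomorphism of $\mathbb D\mathcal K$. Apply the first case to the cone.
\end{proof}

\subsection{Review on definable sets and weights}

\emph{Definable} refers to the structure generated by the globally subanalytic sets and all real powers. It is o-minimal and polynomially bounded \cite{Mi}. We use triangulation and the following facts \cite{DM,Mi}.
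\begin{itemize}
\item (Hardt triviality.) A continuous definable map is definably trivial over the pieces of a finite definable partition of its target. The same holds with ``globally subanalytic'' in place of ``definable''.
\item (Uniform asymptotics.) If $c:P\times\R\to\R_{>0}$ is globally subanalytic, there is a finite set $R\subset\mathbb Q$ such that, for each $p\in P$, one has $c(p,t)\sim bt^{-\kappa}$ as $t\to+\infty$ for some $b>0$ and $\kappa\in R$.
\end{itemize}

For a definable open set $V\subset\R^m$ put
\[
\lambda_V(x)=2+|x|+\dist(x,\R^m\setminus V)^{-1}.
\]
The sets $\{\lambda_V\le r\}$ are compact. Hence every locally bounded definable function on $V$ is $O(\lambda_V^N)$ for some $N$. A smooth function is \emph{tempered} if each of its derivatives has such a bound.

\begin{lemma}\label{lem:approx}
\begin{enumerate}
\item For a continuous definable map $F:V\to\R^p$ and $k\ge0$, there is a tempered map $\tilde F$ with $|\tilde F-F|\le\lambda_V^{-k}$.
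\item A definable open covering $V_1,\dots,V_l$ of $V$ has a subordinate tempered partition of unity $(\theta_i)$ with $\lambda_{V_i}=O(\lambda_V^N)$ on $\operatorname{supp}\theta_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. By uniform continuity and polynomial boundedness, there are $c,N>0$ such that $F$ varies by at most $r^{-k}$ between points of $\{\lambda_V\le r\}$ at distance $\le cr^{-N}$. Where $\lambda_V$ is comparable to $2^j$, mollify $F$ at scale $c'2^{-jN'}$, with $c'$ small and $N'$ large. Glue by the successive differences of the indicator functions of the sets $\{\lambda_V\le2^j\}$, mollified at the same scales.

2. Extend $\lambda_{V_i}^{-1}$ by zero, and approximate $\lambda_{V_i}^{-1}/\sum_j\lambda_{V_j}^{-1}$ within $1/8l$. Compose with a cut-off equal to $0$ below $1/2l$ and to $1$ above $3/4l$. Then divide by the sum of these functions, which is at least $1$.
\end{proof}

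A \emph{weight} is a pair $(V,\psi)$ with $V$ bounded, open and definable, and $\psi:V\to\R$ continuous and definable. Set
\[
\Sc(V,\psi)=\{u\in\mathscr C^\infty(V);\ \partial^\alpha u=O(\lambda_V^{-k}e^{-\psi})\text{ for all }\alpha,k\}.
\]
Then $\Sc(V,0)$ is the FS space of smooth functions flat outside $V$. Moreover $\Sc(V,\psi)=e^{-\tilde\psi}\Sc(V,0)$ for any tempered $\tilde\psi$ with $|\tilde\psi-\psi|\le1$. Imposing the estimates only locally on $\R^m$ gives a fine sheaf $\underline\Sc(V,\psi)$ with global sections $\Sc(V,\psi)$. These definitions extend by charts to relatively compact subanalytic open subsets of a manifold.

We write $(V,\psi)\le(V',\psi')$ if $V\subset V'$ and $\psi'-\psi$ is bounded above on $V$. Extension by zero then embeds $\Sc(V,\psi)$ in $\Sc(V',\psi')$. Let $\Sc^\bullet(V,\psi)$ be the de Rham complex with coefficients in $\Sc(V,\psi)$.

\begin{prop}\label{prop:derham}
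For weights in $\R^m$ there are isomorphisms of finite dimensional spaces, natural with respect to $\le$,
\[
H^{m-j}\Sc^\bullet(V,\psi)\simeq\varprojlim_{a\to+\infty}H_j(V,\{\psi<-a\}).
\]
\end{prop}

The proof is in Appendix \ref{sec:app}. For real parts of meromorphic functions, results of this kind are in \cite{Hi} and \cite[\S6]{DK}.

\subsection{Review on meromorphic connections}\label{ss:local}

Let $\mathscr N$ be a flat meromorphic connection on a complex manifold $Y$, with poles along a hypersurface $E$. It is locally projective over $\mathcal O_Y(*E)$. Let $\mathscr N'$ be the dual connection.

\begin{theorem}[Kedlaya, Mochizuki]\label{thm:KM}
Let $G\Subset Y$ be a subanalytic open set disjoint from $E$. Then $G$ is a finite union of subanalytic open sets $V$, each relatively compact in a chart, with the following property. There are a basis $(e_j)$ of flat sections of $\mathscr N'|_V$ and holomorphic functions $\phi_j$ on $V$, with globally subanalytic graphs, such that the frame $(\exp(\phi_j)e_j)$ and a set of local generators of $\mathscr N'$ are linear combinations of each other with tempered coefficients.
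\end{theorem}

This is a restatement of the resolution of turning points \cite{Ke,Moc}, combined with the asymptotic lifting of good formal structures (see \cite{Sa1} and \cite[\S7]{DK}). Indeed, perform a modification which is an isomorphism off $E$, followed by local ramified coverings. On small multisectors the connection becomes a sum of exponentials, through a matrix of moderate growth with moderate inverse. One takes the images of finitely many such multisectors.

All our proofs take place in the following \emph{local setting}. The manifold $X$ is a neighborhood of $0\in\C^n$, $M=X\cap\R^n$, and $\Lb$ is a finite free resolution of $\M$. There are closed analytic sets
\[
X=Y_0\supset Y_1\supset\dots\supset Y_l=\varnothing
\]
and, for each $k<l$, a proper holomorphic map $\pi:\tilde Y_k\to X$ from a manifold, such that:
\begin{itemize}
\item $E=\pi^{-1}(Y_{k+1})$ is a hypersurface, possibly empty, and $\pi$ maps $\tilde Y_k\setminus E$ isomorphically onto the submanifold $Y_k\setminus Y_{k+1}$;
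\item the modules $\mathcal H_q(\pi^*\Lb)(*E)$ are meromorphic connections.
\end{itemize}
To construct $Y_{k+1}$, resolve the top dimensional components of $Y_k$. The modules $\mathcal H_q(\pi^*\Lb)$ are holonomic, hence connections off a nowhere dense analytic set. Let $Y_{k+1}$ be the union of the image of this set, the singular locus of $Y_k$ and the remaining components. Then blow up so that $E$ is a hypersurface. The dimension drops at each step.

We fix such data for $\M$ and for $\M^\vee$, and a ball $B\Subset X$ centered at $0$, of radius at most $1/2$.

\subsection{An example}

The critical orders depend on $Z$ as well as on $\M$. Consider the system
\[
(x^2\partial_x-1)u=\partial_yu=0
\]
on $\R^2$. Its first equation has the single critical order $2$. As in \cite[Example 2.2.2]{HM}, let $m\ge2$ and let $Z$ be the union of the arcs $Z_1=\{y=0\}$ and $Z_2=\{y=x^m\}$ over $0\le x\le r$. Let $f=e^{-1/x}$ for $x>0$ and $f=0$ otherwise. A solution in $\W^*_Z$ equals the jet of $c_if$ on $Z_i$. It can be non-zero only if $*\ge\{2\}$.

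Suppose $*\ge\{2\}$ is a Gevrey class. By Proposition \ref{prop:dolbeault} and \eqref{eq:lattice} below, $c_1\ne c_2$ is allowed exactly when $e^{-1/x}=O(\exp(-Lx^{-m\sigma}))$ for every (resp.\ some) $L>0$. Hence the space of solutions has dimension $0$ for $*\le(2)$, dimension $1$ for $\{2\}\le *\le(m+1)$, and dimension $2$ for $*\ge\{m+1\}$.

\section{Whitney jets and weighted Dolbeault complexes}\label{sec:weights}

\subsection{The Dolbeault resolution of Whitney jets}

For a compact subanalytic set $Z\subset B\cap\R^n$, put $\rho_Z=\min(1,\dist(\cdot,Z))$ on $\C^n$. A \emph{gauge} is a function $\rho$ obtained from finitely many $\rho_Z$ by taking minima and maxima. It is $1$-Lipschitz and globally subanalytic, and
\[
\rho(x+iy)\ge\rho(x),\qquad \rho(x+iy)\ge\min(1,|y|).
\]

Define an ideal $\I^*_\rho\subset\mathscr C^\infty_X$ as follows. For $*=(s)$ (resp.\ $\{s\}$), we require that locally, for every (resp.\ some) $L>0$, all derivatives are $O(\exp(-L\rho^{-\sigma}))$. For $*=\infty$ we require flatness on $\{\rho=0\}$, and for $*=\{1\}$ vanishing near this set. Put
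\[
\W^*_\rho:=\mathcal H^0\Dol(\mathscr C^\infty_X/\I^*_\rho).
\]
The next result rests on the idea of almost analytic extension; compare \cite{Dy,CC}.

\begin{prop}\label{prop:dolbeault}
\begin{enumerate}
\item The complex $\Dol(\mathscr C^\infty_X/\I^*_\rho)$ is a resolution of $\W^*_\rho$.
\item There is a $\D_X$-linear epimorphism $\mathscr C^*\to\W^*_\rho$, natural in $*$ and $\rho$. For $*=(s)$ (resp.\ $\{s\}$), its kernel $J^*_\rho$ consists of the $f$ which are locally $O(\exp(-L\rho^{-\sigma}))$ on $M$ for every (resp.\ some) $L>0$.
\item It induces an isomorphism $\W^*_Z\simeq\W^*_{\rho_Z}$.
\end{enumerate}
\end{prop}

\begin{proof}
For $*=\{1\}$ this is the Dolbeault lemma. For $*=\infty$ the quotient $\mathscr C^\infty_X/\I^*_\rho$ is $\W^\infty_{\{\rho=0\}}[[y]]$, and the formal Poincar\'e lemma in $y$ applies.

Let $*$ be a Gevrey class. We study the stalk at a zero $x_0$ of $\rho$. If $Q$ is a small closed real ball around $x_0$, replacing $\rho$ by $\max(\rho,\rho_Q)$ enlarges $\I^*_\rho$ and changes nothing near $x_0$. So we may assume that all data are given near the whole compact set $\{\rho=0\}$.

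Put $D_k=\{\rho<8^{-k}\}$. Call a sequence of forms $u_k$ on $D_k$, $k\ge k_0$, \emph{small} if, for every (resp.\ some) $L>0$, each $\mathscr C^l$ norm of $u_k$ is $O(\exp(-L8^{k\sigma}))$. This property is unaffected by factors $8^{kN_l}$, and by restriction to $D_{k+1}$ followed by a shift of the index. A form $u$ has coefficients in $\I^*_\rho$ if and only if $(u|_{D_k})$ is small.

\emph{Step 1: solving $\bar\partial$.} For small $\epsilon$ let $C_\epsilon=\{x\in\R^n;\ \rho(x)\ge\epsilon\}$ and
\[
G_\epsilon=\{x+iy;\ |y|<\epsilon,\ |y|<\dist(x,C_\epsilon)\}.
\]
This bounded open set is pseudoconvex, since $|y|^2-\dist(x,C_\epsilon)^2$ is the supremum of the pluriharmonic functions $-\operatorname{Re}\sum_j(z_j-a_j)^2$, $a\in C_\epsilon$. Moreover
\[
\{\rho<\epsilon/2\}\subset G_\epsilon\subset\{\rho<2\epsilon\}.
\]
By \cite{Hor1}, for a closed form $f$ of positive degree, the minimal solution of $\bar\partial v=f$ on $G_\epsilon$ satisfies $\|v\|_{L^2}\le C\|f\|_{L^2}$, with $C$ independent of $\epsilon$. It also satisfies $\bar\partial^*v=0$. Interior elliptic estimates bound each derivative of $v$ on $\{\rho<\epsilon/4\}$ by finitely many derivatives of $f$ times a power of $\epsilon^{-1}$. Hence a small sequence of closed forms of positive degree on $D_k$ has a small sequence of primitives on $D_{k+1}$.

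\emph{Step 2: proof of 1.} Let $u$ be a $(0,q)$-form such that $\bar\partial u$ has coefficients in $\I^*_\rho$. Step 1 gives a small sequence $(v_k)$ with $\bar\partial v_k=\bar\partial u$ on $D_k$. Suppose $q\ge1$. Then $v_{k+1}-v_k=\bar\partial v'_k$ on $D_{k+2}$, with $(v'_k)$ small. Choose $\theta_k\in\mathscr C^\infty_c(D_{k+2})$ equal to $1$ on $D_{k+3}$, with $\partial^\alpha\theta_k=O(8^{k|\alpha|})$. Set
\[
v=v_{k_0}+\sum_{j\ge k_0}\bar\partial(\theta_jv'_j).
\]
On $D_{k+2}$ we have $v=v_k+\sum_{j\ge k}\bar\partial(\theta_jv'_j)$, so $v$ has coefficients in $\I^*_\rho$. The form $u-v$ is closed, hence locally exact.

For $q=0$ we retain the holomorphic functions $f_k=u-v_k$ on $D_k$. They are uniformly bounded, and $b_k=f_k-f_{k-1}$ is a small sequence.

\emph{Step 3: restriction to $\R^n$.} Let $q=0$, and suppose that $u=O(\exp(-L\rho^{-\sigma}))$ on $\R^n$ for every (resp.\ some) $L$. We claim that $u\in\I^*_\rho$. For $x+iy\in D_{k+1}$ with $y\neq0$, apply the two-constants theorem to $\zeta\mapsto f_k(x+\zeta y/|y|)$ on the upper half disc of radius $8^{-k}/2$. Since $|y|<8^{-k-1}$, we get
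\[
\sup_{D_{k+1}}|f_k|\le C\big(\sup_{D_k\cap\R^n}|f_k|\big)^\delta
\]
with an absolute constant $\delta>0$. By Cauchy's inequalities, $(f_k|_{D_{k+2}})$ is small. The claim follows.

\emph{Step 4: the morphism.} Let $f\in\mathscr C^*$ have compact support, and put $\langle\xi\rangle=1+|\xi|$. Then $|\hat f|\le Ce^{-3\mu}$, where $\mu(\xi)=\ell(\xi)\langle\xi\rangle^{1/s}$ and $\inf\ell>0$. In the Beurling case we can take $\ell(\xi)\to\infty$. Choose a cut-off $\chi$ supported in the unit ball and equal to $1$ on the ball of radius $1/2$. Set
\[
\tilde f(z)=(2\pi)^{-n}\int e^{iz\cdot\xi}\,\hat f(\xi)\,\chi\big(\langle\xi\rangle y/\mu(\xi)\big)\,d\xi .
\]
Since $|e^{iz\cdot\xi}|\le e^\mu$ on the support of the integrand, $\tilde f$ is a smooth extension of $f$. Only those $\xi$ with $\mu\le2|y|\langle\xi\rangle$ contribute to $\bar\partial\tilde f$. They satisfy $\mu\ge\ell^{s\sigma}(2|y|)^{-\sigma}$, and they tend to infinity as $y\to0$. Since $|y|\le\rho$ near $\R^n$, the coefficients of $\bar\partial\tilde f$ lie in $\I^*_\rho$.

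By Step 3, any two extensions of $f$ with this property define the same class in $\W^*_\rho$. This gives a natural $\D_X$-linear morphism $\mathscr C^*\to\W^*_\rho$, and Step 3 also gives its kernel. If $\rho=\rho_Z$, every element of the kernel is flat on $Z$. Conversely, Taylor's formula shows that a function of class $*$ flat on $Z$ is $O(\exp(-L\rho_Z^{-\sigma}))$. It remains to prove surjectivity.

\emph{Step 5: surjectivity.} Let $u,f_k,b_k$ be as in Step 2, and put $\eta_k=\sup_{D_k}|b_k|$. Choose $N_k=\ell_k8^{k\sigma}\ge1$ with $\sum\eta_ke^{sN_k}<\infty$. Here $\ell_k\to\infty$ in the Beurling case, and $\ell_k$ is a positive constant in the Roumieu case. Fix $1<s'<s$ and a small $c>0$. For a given $k$, put
\[
a_p=c\,8^{-k}N_k^{-1}\min(1,N_k/p)^{s'},\qquad\text{so that}\quad\sum_{p\ge1}a_p<8^{-k-2}.
\]
By \cite[Theorem 1.4.2]{Hor2}, there is $\chi_k\in\mathscr C^\infty_c(D_{k+1}\cap\R^n)$ with values in $[0,1]$, equal to $1$ on $D_{k+2}\cap\R^n$, and with $|\partial^\alpha\chi_k|\le C^p/(a_1\cdots a_p)$ for $|\alpha|=p$. Cauchy's inequalities and Leibniz's rule give
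\[
|\partial^\alpha(\chi_kb_k)|\le\eta_k(C_1/a_p)^p
\le\eta_k\big(C_2\ell_k^{1-s}\max(N_k,p)^s\big)^p
\le\eta_ke^{sN_k}(C_3\ell_k^{1-s})^pp!^s .
\]
Each $\chi_kb_k$ is of class $\{s'\}$. Therefore $f=f_{k_0}+\sum_{k>k_0}\chi_kb_k$ is of class $*$. On $D_{k+2}\cap\R^n$ we have $f-u=-v_k+\sum_{j>k}\chi_jb_j$. By Step 3, $u$ and $f$ define the same element of $\W^*_\rho$.
\end{proof}

\subsection{Stratified Whitney jets}

We omit $*$ from the notation in this subsection. For two gauges, $\I_{\min(\rho,\rho')}=\I_\rho\cap\I_{\rho'}$. Lemma \ref{lem:approx}, applied to the open sets $\{2\rho>\rho'\}$ and $\{2\rho'>\rho\}$, gives $\I_{\max(\rho,\rho')}=\I_\rho+\I_{\rho'}$. By Proposition \ref{prop:dolbeault}, the sequence
\[
0\to\W_{\min(\rho,\rho')}\to\W_\rho\oplus\W_{\rho'}\to\W_{\max(\rho,\rho')}\to0
\]
is exact. Equivalently,
\begin{equation}\label{eq:lattice}
J_{\min(\rho,\rho')}=J_\rho\cap J_{\rho'},\qquad J_{\max(\rho,\rho')}=J_\rho+J_{\rho'}.
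\end{equation}

\begin{lemma}\label{lem:strat}
Let $Z\subset B\cap\R^n$ be compact and subanalytic. Then $\Sc\W^*_Z$ has a finite filtration, natural in $*$, whose quotients are kernels of epimorphisms $\W^*_\rho\to\W^*_{\rho'}$. The gauges $\rho\le\rho'$ do not depend on $*$.
\end{lemma}

\begin{proof}
Let $A_1,\dots,A_l$ be as in \eqref{eq:strat}. Put
\[
\rho_{ij}=\min_{i=i_0,\dots,i_p=j}\ \max_{0\le k<p}\rho_{A_{i_k}\cap A_{i_{k+1}}}\qquad(p\ge1).
\]
Then $\rho_{ii}=\rho_{A_i}\le\rho_{ij}=\rho_{ji}$ and $\rho_{ij}\le\max(\rho_{im},\rho_{jm})$. Define
\[
\mathcal P_m=\{(f_1,\dots,f_m)\in(\mathscr C^*)^m;\ f_i-f_j\in J_{\rho_{ij}}\}\Big/\bigoplus_{i\le m}J_{\rho_{ii}} .
\]
By \eqref{eq:lattice}, for $m=l$ these conditions are equivalent to $f_i-f_j\in J_{\rho_{A_i\cap A_j}}$ for all $i,j$. Thus $\mathcal P_l=\Sc\W_Z$.

The kernel of $\mathcal P_m\to\mathcal P_{m-1}$ is $J_{\rho'}/J_{\rho_{mm}}$, where $\rho'=\min_{i<m}\rho_{im}$, and $\rho'=\rho_\varnothing=1$ if $m=1$. To prove that this map is surjective on stalks, we need $f$ with $f-f_i\in J_{\rho_{im}}$ for all $i<m$. Suppose $f$ satisfies this for $i<j$. By \eqref{eq:lattice},
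\[
f-f_j\in\bigcap_{i<j}J_{\max(\rho_{im},\rho_{jm})}=\Big(\bigcap_{i<j}J_{\rho_{im}}\Big)+J_{\rho_{jm}} .
\]
So $f$ can be corrected to satisfy the condition for $j$ as well.
\end{proof}

\subsection{Weighted solutions of holonomic modules}

Let $\mathfrak W$ be the preordered set of weights $w=(U,\varphi)$ with $U\subset B$ subanalytic. For $w\in\mathfrak W$, put
\[
K(w)=\Hom_{\D_X}(\Lb,\Dol\underline\Sc(w)).
\]
An \emph{elementary pair} $(V,g)$ consists of a locally closed complex submanifold $V\subset B$ and a pluriharmonic function $g$ on $V$, both globally subanalytic. It defines functors on $\mathfrak W$:
\[
\Phi^{V,g}_j(U,\varphi)=\varprojlim_{a\to+\infty}H_j\big(V\cap U,\ \{g>\varphi+a\}\big).
\]
Their values are finite dimensional, by Hardt triviality.

\begin{theorem}\label{thm:weights}
There are finitely many elementary pairs $(V_i,g_i)$ and signs $\varepsilon_i$ with the following properties. Let $\mathcal C$ be the smallest full subcategory of the functors from $\mathfrak W$ to vector spaces which contains all $\Phi^{V_i,g_i}_j$ and is closed under kernels, cokernels and extensions. Then $H^jK\in\mathcal C$ for all $j$, and in the Grothendieck group of $\mathcal C$,
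\[
\sum_j(-1)^j[H^jK]=\sum_i\varepsilon_i\sum_j(-1)^j[\Phi^{V_i,g_i}_j].
\]
\end{theorem}

\begin{proof}
Both conclusions pass through finite filtrations, finite resolutions and bounded spectral sequences which are natural in $w$. We make three such reductions.

\emph{Step 1: restriction to a stratum.} Filter $\Sc(U,\varphi)$ by the subspaces $\Sc(U\setminus Y_k,\varphi)$. Fix $k$, and write $Y=\tilde Y_k$, $G=\pi^{-1}(U)\setminus E$ and
\[
Q(\varphi)=\Sc(U\setminus Y_{k+1},\varphi)/\Sc(U\setminus Y_k,\varphi).
\]
Consider the Taylor map
\[
\tau:Q(\varphi)\to\Sc^\bullet(G,\varphi\circ\pi)[[\zeta,\bar\zeta]],\qquad
\tau(u)=\sum_{\alpha,\beta}(\partial_z^\alpha\partial_{\bar z}^\beta u)\circ\pi\ \frac{\zeta^\alpha\bar\zeta^\beta}{\alpha!\,\beta!}.
\]
The target carries the differential
\[
\nabla=d-\sum_i d\pi_i\wedge\partial_{\zeta_i}-\sum_i d\bar\pi_i\wedge\partial_{\bar\zeta_i}.
\]
The map $\tau$ commutes with real analytic differential operators on $X$, if $z$ acts on the target as $\pi+\zeta$, $\partial_z$ acts as $\partial_\zeta$, and likewise for the conjugates.

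We claim that $\tau$ is a quasi-isomorphism. For $\varphi=0$ this is the direct image theorem for the Whitney functor \cite[Theorem 3.5]{KS1}. That theorem says that, for a proper map of real analytic manifolds, pull-back induces an isomorphism
\[
R\pi_!\C_G\overset{\rm w}{\otimes}\mathscr C^\infty_X\simeq
R\pi_*R\mathcal Hom_{\D_{Y_\R}}\big(\D_{Y_\R\to X_\R},\ \C_G\overset{\rm w}{\otimes}\mathscr C^\infty_Y\big).
\]
Here $\C_G\overset{\rm w}{\otimes}\mathscr C^\infty_Y=\underline\Sc(G,0)$ and $R\pi_!\C_G=\C_{(U\cap Y_k)\setminus Y_{k+1}}$. Taking global sections and using the Spencer resolution gives $\tau$.

For general $\varphi$, choose a tempered $\tilde\varphi$ with $|\tilde\varphi-\varphi|\le1$. Multiply the source by $e^{-\tilde\varphi}$ and the target by the Taylor series $\tau(e^{-\tilde\varphi})$. This series is $\nabla$-flat, and it is $e^{-\tilde\varphi\circ\pi}$ times a series with tempered coefficients and constant term $1$. These multiplications therefore identify the map $\tau$ for the weight $0$ with the map $\tau$ for $\varphi$. The claim follows.

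Now apply $\Hom_{\D_X}(\Lb,\Dol(\cdot))$. The formal Poincar\'e lemma removes the variables $\bar\zeta$. The terms of $\pi^*\Lb$ are $\mathcal O_Y$-free, so the Spencer resolution identifies what remains with
\[
R\Hom_{\D_Y}\big(\pi^*\Lb,\ \Dol\underline\Sc(G,\varphi\circ\pi)\big).
\]
This identification does not involve $\tilde\varphi$, and it is natural in $w$.

\emph{Step 2: meromorphic connections.} By the hypercohomology spectral sequence, we may replace $\pi^*\Lb$ by its homology modules. Since $\underline\Sc(G,\varphi\circ\pi)$ is an $\mathcal O_Y(*E)$-module, we may also localize them along $E$. We are left with the complex
\[
\Gamma\big(Y;\ \mathscr N'\otimes_{\mathcal O_Y(*E)}\underline\Sc^\bullet(G,\varphi\circ\pi)\big)
\]
for a meromorphic connection $\mathscr N$ independent of $w$.

\emph{Step 3: exponential factors.} Cover $\pi^{-1}(B)\setminus E$ as in Theorem \ref{thm:KM}. The sheaves $\underline\Sc(V\cap G,\varphi\circ\pi)$, where $V$ runs through the intersections of members of this covering, form a finite \v Cech resolution of $\underline\Sc(G,\varphi\circ\pi)$. Indeed, a tempered partition of unity gives a contracting homotopy.

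On each such $V$, use the flat basis $(e_j)$ of one member of the covering containing it. The complex of Step 2, with $G$ replaced by $V\cap G$, becomes
\[
\bigoplus_j\Sc^\bullet\big(V\cap G,\ \varphi\circ\pi-\operatorname{Re}\phi_j\big).
\]
Identify $V$ with $\pi(V)$. By Proposition \ref{prop:derham}, the cohomology of each summand is given by the functors of the elementary pair $(V,\operatorname{Re}\phi_j)$.
\end{proof}

\section{Solutions of holonomic systems}\label{sec:sol}

\subsection{Critical orders}

Fix a gauge $\rho$. For a ball $\Omega\subset B$, $1\le s\le\infty$ and $h>0$, put
\[
w_{s,h}(\Omega)=
\begin{cases}
(\Omega\cap\{\rho>h\},\ 0)&s=1,\\
(\Omega\cap\{\rho>0\},\ (h/\rho)^\sigma)&1<s<\infty,\\
(\Omega\cap\{\rho>0\},\ 0)&s=\infty.
\end{cases}
\]
Put also $\beta_{s,h}(t)=ht^{1-s}$ for $s<\infty$, and $\beta_{\infty,h}=0$. We have $w_{s,h}\le w_{s',h'}$ if $s<s'$, or if $s=s'$ and $h\ge h'$. For $F\in\mathcal C$ define
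\[
F((s),\Omega)=\varprojlim_{h\to\infty}F(w_{s,h}(\Omega)),\qquad
F(\{s\},\Omega)=\varinjlim_{h\to0}F(w_{s,h}(\Omega)),
\]
and $F(\infty,\Omega)=F(w_{\infty,1}(\Omega))$. These are exact functors of $F$, since $F$ has finite dimensional values. They are covariant in $*$ and in $\Omega$. The words ``for extreme $h$'' will mean ``for large $h$'' if $*=(s)$, and ``for small $h$'' otherwise.

\begin{lemma}\label{lem:critical}
There is a finite set $\Sigma\subset\mathbb Q_{>1}$ such that the following hold for all $F\in\mathcal C$.
\begin{enumerate}
\item Each $F(*,\Omega)$ is finite dimensional.
\item If no element of $\Sigma$ separates $*\le *'$, then $F(*,\Omega)\simeq F(*',\Omega)$ for all balls $\Omega\subset B$.
\item If $s$ is rational, the sheaf associated with $\Omega\mapsto F((s),\Omega)^\vee$ is $\R$-constructible.
\end{enumerate}
\end{lemma}

\begin{proof}
These properties pass to kernels, cokernels and extensions. So it suffices to treat the functors $\Phi_j$ of one elementary pair $(V,g)$. Put $V'=V\cap\{\rho>0\}$ and, for $a,t>0$,
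\[
T_a=\{z\in V'\cap\Omega;\ g>a,\ \rho>\beta_{s,h}(g)\},\qquad
T^t=\{z\in V'\cap\Omega;\ g=t,\ \rho>\beta_{s,h}(t)\}.
\]
If $1<s<\infty$ and $\varphi=(h/\rho)^\sigma$, then in $V'\cap\Omega$ we have
\[
\{g>2\max(a,\varphi)\}\subset\{g>\varphi+a\}\subset\{g>\max(a,\varphi)\}=T_a,
\]
and doubling $\varphi$ amounts to changing $h$. For the case $s=1$, note that $V\cap\Omega\cap\{\rho>h\}\subset V'\cap\Omega$ is a homotopy equivalence for small $h$. Hence, for every class, $\Phi_j(*,\Omega)$ is the limit in $h$ of $\varprojlim_aH_j(V'\cap\Omega,T_a)$. By Hardt triviality for $g$, the inclusion $T^t\subset T_a$ is a homotopy equivalence for $t>a\gg0$.

Parametrize the balls by center and radius. Apply Hardt triviality to the globally subanalytic map
\[
(\Omega,z)\longmapsto(\Omega,g(z),\rho(z)),\qquad z\in V'\cap\Omega,
\]
and refine the partition to a cell decomposition. We obtain finitely many positive globally subanalytic functions $c_k(\Omega,t)$ with the following property. The function $\rho$ on $V'\cap\Omega\cap\{g=t\}$ is a trivial fibration over each component of $\R_{>0}\setminus\{c_k(\Omega,t)\}_k$. Consequently, if $0\le\beta'\le\beta$ and no $c_k(\Omega,t)$ lies in $[\beta',\beta]$, then $\{\rho>\beta\}\subset\{\rho>\beta'\}$ is a homotopy equivalence within this level set.

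By uniform asymptotics, $c_k(\Omega,t)\sim bt^{-\kappa}$, with $\kappa$ in a finite set $R\subset\mathbb Q$ independent of $\Omega$. Put
\[
\Sigma=\{1+\kappa;\ \kappa\in R,\ \kappa>0\}.
\]
Fix $\Omega$, take $h$ extreme and then $t$ large. If $\kappa\le0$, or if $\kappa>0$ and $*\ge\{1+\kappa\}$, then $c_k(\Omega,t)>\beta_{s,h}(t)$. In all other cases $c_k(\Omega,t)<\beta_{s,h}(t)$. So the limit in $h$ is stationary, and
\begin{equation}\label{eq:slice}
\Phi_j(*,\Omega)\simeq H_j(V'\cap\Omega,\ T^t).
\end{equation}
If no element of $\Sigma$ separates two classes, no $c_k$ lies between their functions $\beta$. This proves 1 and 2.

For 3, the function $\gamma=g\rho^\sigma$ is globally subanalytic. Since $\rho\le1$, the sets $\{\gamma>h\}$ are cofinal with the sets $T_a$ as $a,h\to\infty$. Thus
\[
\Phi_j((s),\Omega)^\vee=\varinjlim_hH^j\big(V'\cap\Omega,\ \{\gamma>h\}\cap\Omega\big).
\]
Let $\iota:V'\to B$ be the inclusion, and let $\iota'=(\iota,1/\gamma):\{\gamma>0\}\to B\times\R$. The long exact sequence of the pair places the associated sheaves in an exact sequence whose other terms are $R^j\iota_*\C$ and $(R^j\iota'_*\C)|_{B\times\{0\}}$. These are $\R$-constructible, because $\iota$ and $\iota'$ are embeddings with locally closed subanalytic images.
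\end{proof}

\subsection{Constructibility}

In this subsection the statements concern an arbitrary real analytic manifold $M$.

\begin{theorem}\label{thm:main}
Let $\M$ be a holonomic $\D_X$-module and $Z\subset M$ a closed subanalytic set. Let $\mathcal F^*$ be one of
\[
\W^*_Z,\qquad\Sc\W^*_Z,\qquad\Gamma_Z\Db^*,\qquad\Sc\Db^*_{[Z]} .
\]
\begin{enumerate}
\item For every class $\{1\}\le *\le\infty$, the complex $\Sol(\mathcal F^*)$ is $\R$-constructible.
\item For every open set $O\Subset M$ there is a finite set $\Sigma\subset\mathbb Q_{>1}$ with the following property. If no element of $\Sigma$ separates $*\le *'$, the natural morphism between $\Sol(\mathcal F^*)$ and $\Sol(\mathcal F^{*'})$ is an isomorphism on $O$.
\end{enumerate}
\end{theorem}

\begin{proof}
Both assertions are local. So we work in the local setting, with $Z\subset B$ compact.

\emph{Step 1: the ideals $\I^*_\rho$.} Consider the complex of fine sheaves
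\[
\mathcal K^*=\mathcal Hom_{\D_X}(\Lb,\Dol\I^*_\rho)
\]
on $B$. Let $K^*(\Omega)$ be the intersection over $h$ of the complexes $K(w_{s,h}(\Omega))$ if $*=(s)$, and their union otherwise. We claim that
\begin{equation}\label{eq:limit}
H^jK^*(\Omega)=(H^jK)(*,\Omega).
\end{equation}
This is clear for a union. For an intersection, $\mathscr C^\infty_c(\Omega\cap\{\rho>0\})$ is dense in each Fr\'echet space $\Sc(w_{s,h}(\Omega))$. By the Mittag-Leffler theorem, these spaces have vanishing $\varprojlim^1$. So do the cohomology groups, which are finite dimensional. This proves \eqref{eq:limit}.

By the definition of $\I^*_\rho$, we have $\Gamma_c(\Omega;\mathcal K^*)=\varinjlim K^*(\Omega')$, over the balls $\Omega'\Subset\Omega$. Hence
\[
H^j_c(\Omega;\mathcal K^*)^\vee=\varprojlim_{\Omega'\Subset\Omega}(H^jK)(*,\Omega')^\vee .
\]
This presheaf has the same stalks as $\Omega\mapsto(H^jK)(*,\Omega)^\vee$, so the sheaf associated with the latter is $\mathcal H^{-j}\mathbb D\mathcal K^*$.

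By Lemmas \ref{lem:critical} and \ref{lem:dual}, $\mathcal K^*\to\mathcal K^{*'}$ is a quasi-isomorphism if no element of $\Sigma$ separates the two classes. By the same lemmas, $\mathcal K^{(s)}$ is constructible for rational $s$. For any class $*$ there is a rational $s$ such that no element of $\Sigma$ separates $*$ and $(s)$. So every $\mathcal K^*$ is constructible.

\emph{Step 2: jets.} Proposition \ref{prop:dolbeault} gives a distinguished triangle, natural in $*$,
\[
\mathcal K^*\to\Sol(\mathcal O_X)\to\Sol(\W^*_\rho)\xrightarrow{+1}.
\]
The middle term is constructible \cite{Ka}. Hence 1 and 2 hold for every $\W^*_\rho$, and in particular for $\W^*_Z$. By Lemma \ref{lem:strat} they hold for $\Sc\W^*_Z$.

\emph{Step 3: ultradistributions.} Regard jets as right $\D_X$-modules by transposition. Then
\[
\mathcal G^*_Z:=\W^*_Z\otimes_{\D_X}\Lb\simeq R\mathcal Hom_{\D_X}(\M^\vee,\W^*_Z)[n].
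\]
By Step 2 for $\M^\vee$, this complex satisfies 1 and 2. In particular, for every compact subanalytic $Z'\subset Z$, the complex $\Gamma(\mathcal G^*_{Z'})$ of global sections has finite dimensional cohomology. Its topological dual is $\Hom_{\D_X}(\Lb,\Gamma_{Z'}\Db^*)$.

The sheaf $\Gamma_Z\Db^*$ is soft. Its sections with compact support in a real ball $\Omega$ are the union of the spaces $\Gamma(\Gamma_{Z\cap\overline{\Omega'}}\Db^*)$, $\Omega'\Subset\Omega$. Therefore
\[
H^j_c\big(\Omega;\Sol(\Gamma_Z\Db^*)\big)^\vee=\varprojlim_{\Omega'\Subset\Omega}H^{-j}\Gamma(\mathcal G^*_{Z\cap\overline{\Omega'}}).
\]
The restriction maps $\Gamma(\Omega;\mathcal G^*_Z)\to\Gamma(\mathcal G^*_{Z\cap\overline{\Omega'}})\to\Gamma(\Omega';\mathcal G^*_Z)$ identify the associated sheaf. We obtain, naturally in $*$,
\[
\mathcal H^{-j}\mathbb D\Sol(\Gamma_Z\Db^*)\simeq\mathcal H^{-j}\mathcal G^*_Z .
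\]
Lemma \ref{lem:dual} now gives 1 and 2 for $\Gamma_Z\Db^*$. The same argument applies to $\Sc\Db^*_{[Z]}$, using its duality with $\Sc\W^*_Z$.
\end{proof}

For a subanalytic open set $U\Subset M$, the spaces $\Db^{*t}(U)$ and $\Db^{*ts}(U)$ of \cite{HM} are the global sections of the soft sheaves $\Db^*/\Gamma_{M\setminus U}\Db^*$ and $\Db^*/\Sc\Db^*_{[M\setminus U]}$.

\begin{coro}
Suppose that $\M$ has a finite free resolution $\Lb$ near $\overline U$. Then the complexes $\Hom(\Lb,\Db^{*t}(U))$ and $\Hom(\Lb,\Db^{*ts}(U))$ have finite dimensional cohomology. This cohomology changes with $*$ only at finitely many rational orders.
\end{coro}

\begin{proof}
By Theorem \ref{thm:main}, the solution complexes of the two quotient sheaves satisfy 1 and 2. They are supported in the compact set $\overline U$.
\end{proof}

\begin{coro}
Let $u$ be a germ of a hyperfunction such that $\D_Xu$ is holonomic.
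\begin{enumerate}
\item If $u$ is not a distribution, then $u\in\Db^{(s)}\setminus\Db^{\{s\}}$ for a rational $s>1$.
\item If $u$ is smooth and not analytic, then $u\in\mathscr C^{\{s\}}\setminus\mathscr C^{(s)}$ for a rational $s>1$.
\end{enumerate}
\end{coro}

\begin{proof}
Apply part 2 of Theorem \ref{thm:main} in degree $0$, with $Z=M$ and $\M=\D_Xu$.
\end{proof}

\subsection{The index formula and enhanced solutions}

We return to the local setting. Let $Z\subset B\cap\R^n$ be compact, subanalytic and non-empty, and let $\rho=\rho_Z$. We write $\chi_c$ for the Euler characteristic with compact supports. The data $(V_i,g_i,\varepsilon_i)$ are those of Theorem \ref{thm:weights}. They depend neither on $Z$ nor on the class.

\begin{theorem}\label{thm:index}
Let $*$ be a class of order $s\in[1,\infty]$. For extreme $h$ and then for large $t$,
\begin{multline*}
\sum_j(-1)^j\dim\Ext^j_{\D_X}(\M,\W^*_Z)\\
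=\sum_i\varepsilon_i\Big(\chi_c(V_i\cap Z)+\chi_c\{z\in V_i;\ g_i(z)=t,\ \dist(z,Z)\le\beta_{s,h}(t)\}\Big).
\end{multline*}
The spaces $\Ext^j_{\D_X}(\M,\W^*_Z)$ and $\Ext^{n-j}_{\D_X}(\M^\vee,\Gamma_Z\Db^*)$ are dual.
\end{theorem}

\begin{proof}
The duality is Step 3 of the proof of Theorem \ref{thm:main}, applied to $\M^\vee$. By Proposition \ref{prop:dolbeault}, the groups $\Ext^j(\M,\W^*_Z)$ are the cohomology of $K(B,0)/K^*(B)$. By Theorem \ref{thm:weights}, \eqref{eq:limit} and \eqref{eq:slice}, the index is the sum over the pairs $(V,g)=(V_i,g_i)$, with signs $\varepsilon_i$, of
\[
\chi(V)-\chi\{g=t\}-\chi(V\setminus Z)+\chi\{g=t,\ \rho>\beta_{s,h}(t)\}.
\]
For large $t$ the level set is a manifold of odd dimension, or is empty, since $g$ has finitely many critical values. By Poincar\'e duality, $\chi=-\chi_c$ for its subanalytic open subsets, while $\chi=\chi_c$ for those of $V$. The formula follows from the additivity of $\chi_c$.
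\end{proof}

For example, take the operator $x^2\partial_x-1$ and $Z=\{0\}$. One can use the single pair $(B\setminus\{0\},\operatorname{Re}z^{-1})$. Its level set is a circle of diameter $1/t$ through $0$, with $0$ removed. The part where $|z|\le ht^{1-s}$ is an open arc if $*\le(2)$, and two half-open arcs if $\{2\}\le *<\infty$. The index is $-1$ in the first case and $0$ in the second, in agreement with \cite{Ra}.

Finally, let $\Sol^{\rm E}(\M)$ be the enhanced solution complex of \cite{DK}, and let $\Hom_{\rm E}$ denote morphisms of enhanced ind-sheaves on $X$. For rational $s>1$, consider the locally closed subanalytic set
\[
\Theta_h=\{(z,t)\in B\times\R;\ t<0,\ \dist(z,Z)\le h|t|^{1-s}\}.
\]
The use of enhanced sheaves to encode exponential weights comes from \cite{KS2}.

\begin{theorem}\label{thm:RH}
For rational $s>1$,
\begin{align*}
\Ext^j_{\D_X}(\M,\Gamma_Z\Db^{(s)})&\simeq\varinjlim_{h\to\infty}\Hom_{\rm E}\big(\C_{\Theta_h},\Sol^{\rm E}(\M)[j+n-1]\big),\\
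\Ext^j_{\D_X}(\M,\Gamma_Z\Db^{\{s\}})&\simeq\varprojlim_{h\to0}\Hom_{\rm E}\big(\C_{\Theta_h},\Sol^{\rm E}(\M)[j+n-1]\big).
\end{align*}
By Theorem \ref{thm:main}, these formulas determine the groups for every class.
\end{theorem}

\begin{proof}
Let $\Db^t$ be the subanalytic sheaf of tempered distributions on $X\times\mathbb P^1(\R)$. By \cite[\S8]{DK}, for a globally subanalytic open set $G\subset B\times\R$, the complex $R\Hom_{\rm E}(\C_G,\Sol^{\rm E}(\M))$ is represented, naturally in $G$, by
\[
\mathcal E(G)=\Hom\Big(\Lb,\ \Dol\big(\Db^t(G)\xrightarrow{\partial_t-1}\Db^t(G)\big)\Big).
\]
The two-term complex is placed in degrees $-1$ and $0$.

For a globally subanalytic weight $w=(U,\varphi)$, let $G_w=\{z\in U,\ t<-\varphi(z)\}$. The operator $\partial_t-1$ is surjective on $\Db^t(G_w)$, as one sees by extending distributions and taking the Fourier transform in $t$. The tempered change of variable $t'=t+\tilde\varphi(z)$ shows that its kernel is $e^te^{\tilde\varphi}\Db^t(U)=e^t\Sc(w)'$. Put $P(w)=\Dol\Sc(w)\otimes\Lb$. The dual of $\Dol\Sc(w)$ is $(\Dol\Sc(w)')[n]$. So, naturally in $w$,
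\[
P(w)'\simeq\mathcal E(G_w)[n-1].
\]
Since $\Theta_h=G_{(B,0)}\setminus G_{w_{s,h}(B)}$, the group $\Hom_{\rm E}$ in the statement is dual to $H^{-j}\big(P(B,0)/P(w_{s,h}(B))\big)$. Apply \eqref{eq:limit} and Proposition \ref{prop:dolbeault} to $\M^\vee$. The limit in $h$ of these finite dimensional groups is then $H^{-j}\Gamma(\mathcal G^*_Z)$. This space is finite dimensional, with dual $\Ext^j_{\D_X}(\M,\Gamma_Z\Db^*)$.
\end{proof}

\appendix
\section{De Rham cohomology with exponential weights}\label{sec:app}

We prove Proposition \ref{prop:derham}. For a weight $(V,\psi)$, consider three complexes of smooth forms on $V$:
\begin{itemize}
\item $\T$ consists of the forms each of whose derivatives is $O(\lambda_V^Ne^\psi)$ for some $N$;
\item $\mathcal A_0$ consists of the forms which vanish on $\{\psi<-a\}$ for some $a$;
\item $\T_0$ consists of the tempered forms in $\mathcal A_0$.
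\end{itemize}
Let $\Sc'$ be the complex of currents dual to $\Sc^{m-\bullet}(V,\psi)$. The inclusions
\begin{equation}\label{eq:zigzag}
\Sc'\supset\T\supset\T_0\subset\mathcal A_0
\end{equation}
commute with restriction to a smaller weight. By de Rham's theorem,
\[
H^j\mathcal A_0=\varinjlim_aH^j(V,\{\psi<-a\}).
\]
By Hardt triviality this limit is stationary and finite dimensional. By duality, it therefore suffices to prove that the inclusions \eqref{eq:zigzag} are quasi-isomorphisms.

\medskip
\emph{Step 1: regularization.} Let $\tilde\lambda$ be tempered with $|\tilde\lambda-\lambda_V|\le1$, and put $\eta=c\tilde\lambda^{-N}$. Take $N$ large and $c$ small. Then $|d\eta|\le1/2$, the ball of center $x$ and radius $2\eta(x)$ lies in $V$, and $\psi$ varies by at most $1$ on this ball.

For $|v|\le1$, the map $F_v(x)=x+\eta(x)v$ is a diffeomorphism of $V$. Indeed, extending $\eta$ by zero makes it a contracting perturbation of the identity of $\R^m$ which fixes $\R^m\setminus V$. The maps $F_v^{\pm1}$ are tempered, uniformly in $v$. So they act on $\T$ and $\Sc'$.

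Choose a smooth function $\theta$ of integral $1$ supported in the unit ball, and put $R=\int\theta(v)F_v^*\,dv$. Cartan's formula for the isotopies $F_{tv}$, averaged in $v$, gives a homotopy between $R$ and the identity on both $\T$ and $\Sc'$. The kernel of $R$ is $\eta(x)^{-m}\theta((x'-x)/\eta(x))$ times a matrix whose derivatives are bounded by powers of $\lambda_V(x)$. Hence $R$ maps $\Sc'$ into $\T$, and $\T\subset\Sc'$ is a homotopy equivalence.

\medskip
\emph{Step 2: definable homotopies.} Let $I=[0,1]$ or $[0,\infty)$. Let $H:V\times I\to V$ be continuous and definable, with $H_0=\mathrm{id}$. Extend it to $V\times\R$, constant in $t$ outside $I$. By Lemma \ref{lem:approx}, there is a tempered map $\tilde H:V\times\R\to V$ with
\[
\lambda_V\circ\tilde H\le2\lambda_V\circ H,\qquad|\psi\circ\tilde H-\psi\circ H|\le1 .
\]
Indeed, the inverse of the admissible error is definable and locally bounded. After a correction by a cut-off in $t$, we may assume that $\tilde H_0=\mathrm{id}$, and that $\tilde H_1$ is constant if $H_1$ is. For $b\in I$ we have
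\begin{equation}\label{eq:homotopy}
\tilde H_b^*u-u=dk_bu+k_bdu,\qquad k_bu=\int_0^b\iota_{\partial_t}\tilde H^*u\,dt .
\end{equation}

\medskip
\emph{Step 3: coverings.} By Lemma \ref{lem:approx}, each of $\T$, $\T_0$, $\mathcal A_0$ has exact Mayer--Vietoris sequences for definable open coverings. Choose $c$ such that $\psi$ is definably trivial over $(-\infty,-c)$, and cover $V$ by $\{\psi<-c\}$ and $\{\psi>-c-1\}$. It remains to treat two cases.

\emph{(a) $\psi<-c$, and $\psi$ is trivial over $(-\infty,-c)$.} There is a definable homotopy on $V\times[0,\infty)$ with $\psi\circ H_t=\psi-t$. For $u\in\T$, each derivative of $\tilde H^*u$ is $O((\lambda_V+t)^Ne^{\psi-t})$. For $u\in\mathcal A_0$, there is $a$ such that $\tilde H^*u$ vanishes when $t>\psi+a+1$. So $k_\infty$ is defined and preserves each of the three complexes. Letting $b\to\infty$ in \eqref{eq:homotopy} shows that all three are acyclic.

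\emph{(b) $\psi$ is bounded below.} Now $\mathcal A_0$ consists of all smooth forms, and $\T_0$ of all tempered forms. Triviality of $\psi$ near $+\infty$ gives a definable homotopy on $V\times[0,1]$ with $\psi\circ H_t\le\psi$ and $\psi\circ H_1$ bounded. Then $k_1$ preserves $\T$ and $\T_0$, and $\tilde H_1^*$ maps $\T$ into $\T_0$. So $\T_0\subset\T$ is a homotopy equivalence.

If $V$ is definably contractible, \eqref{eq:homotopy} shows that both $\T_0$ and $\mathcal A_0$ resolve $\C$. In general, a triangulation gives a finite definable open covering of $V$ whose non-empty intersections are definably contractible. By Mayer--Vietoris, $\T_0\subset\mathcal A_0$ is a quasi-isomorphism. \qed

\begin{thebibliography}{Hor2}
\small
\bibitem[CC]{CC} J.~Chaumat, A.-M.~Chollet, Noyaux pour r\'esoudre l'\'equation $\bar\partial$ dans des classes ultradiff\'erentiables sur des compacts irr\'eguliers de $\C^n$, in \emph{Several complex variables}, Math. Notes 38, Princeton, 1993.
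\bibitem[DK]{DK} A.~D'Agnolo, M.~Kashiwara, Riemann--Hilbert correspondence for holonomic D-modules, \emph{Publ. Math. IH\'ES} 123 (2016).
\bibitem[DM]{DM} L.~van den Dries, C.~Miller, Geometric categories and o-minimal structures, \emph{Duke Math. J.} 84 (1996).
\bibitem[Dy]{Dy} E.~M.~Dyn'kin, Pseudoanalytic extension of smooth functions. The uniform scale, \emph{Amer. Math. Soc. Transl.} 115 (1980).
\bibitem[GS]{GS} S.~Guillermou, P.~Schapira, Construction of sheaves on the subanalytic site, \emph{Ast\'erisque} 383 (2016).
\bibitem[Hi]{Hi} M.~Hien, Periods for flat algebraic connections, \emph{Invent. Math.} 178 (2009).
\bibitem[Ho1]{Ho1} N.~Honda, On the reconstruction theorem of holonomic modules in the Gevrey classes, \emph{Publ. RIMS} 27 (1991).
\bibitem[Ho2]{Ho2} N.~Honda, Regularity theorems for holonomic modules, \emph{Proc. Japan Acad. Ser. A} 69 (1993).
\bibitem[HM]{HM} N.~Honda, G.~Morando, Stratified Whitney jets and tempered ultradistributions on the subanalytic site, arXiv:0903.1714.
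\bibitem[Hor1]{Hor1} L.~H\"ormander, $L^2$ estimates and existence theorems for the $\bar\partial$ operator, \emph{Acta Math.} 113 (1965).
\bibitem[Hor2]{Hor2} L.~H\"ormander, \emph{The analysis of linear partial differential operators I}, Springer, 1983.
\bibitem[Ka]{Ka} M.~Kashiwara, On the maximally overdetermined system of linear differential equations I, \emph{Publ. RIMS} 10 (1975).
\bibitem[KS1]{KS1} M.~Kashiwara, P.~Schapira, Moderate and formal cohomology associated with constructible sheaves, \emph{M\'em. Soc. Math. France} 64 (1996).
\bibitem[KS2]{KS2} M.~Kashiwara, P.~Schapira, Irregular holonomic kernels and Laplace transform, \emph{Selecta Math.} 22 (2016).
\bibitem[Ke]{Ke} K.~S.~Kedlaya, Good formal structures for flat meromorphic connections, II, \emph{J. Amer. Math. Soc.} 24 (2011); III, arXiv:1308.5259.
\bibitem[Ko]{Ko} H.~Komatsu, Ultradistributions, hyperfunctions and linear differential equations, \emph{Ast\'erisque} 2--3 (1973).
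\bibitem[LM]{LM} Y.~Laurent, Z.~Mebkhout, Pentes alg\'ebriques et pentes analytiques d'un $\D$-module, \emph{Ann. Sci. \'Ecole Norm. Sup.} 32 (1999).
\bibitem[Me]{Me} Z.~Mebkhout, Le th\'eor\`eme de positivit\'e de l'irr\'egularit\'e pour les $\D_X$-modules, in \emph{The Grothendieck Festschrift III}, Birkh\"auser, 1990.
\bibitem[Mi]{Mi} C.~Miller, Expansions of the real field with power functions, \emph{Ann. Pure Appl. Logic} 68 (1994).
\bibitem[Moc]{Moc} T.~Mochizuki, Wild harmonic bundles and wild pure twistor D-modules, \emph{Ast\'erisque} 340 (2011).
\bibitem[Mor]{Mor} G.~Morando, Constructibility of tempered solutions of holonomic $\D$-modules, arXiv:1311.6621.
\bibitem[Ra]{Ra} J.-P.~Ramis, Th\'eor\`emes d'indices Gevrey pour les \'equations diff\'erentielles ordinaires, \emph{Mem. Amer. Math. Soc.} 296 (1984).
\bibitem[Sa1]{Sa1} C.~Sabbah, \emph{Introduction to Stokes structures}, Lecture Notes in Math. 2060, Springer, 2013.
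\bibitem[Sa2]{Sa2} C.~Sabbah, Moderate and rapid-decay nearby cycles for holonomic $\D$-modules, arXiv:2608.10782.
\bibitem[Th]{Th} V.~Thilliez, On closed ideals in smooth classes, \emph{Math. Nachr.} 227 (2001).
\bibitem[Ya]{Ya} S.~Yamazaki, Gevrey class or ultradistribution solutions to Cauchy and boundary value problems for systems with irregularities, \emph{RIMS K\^oky\^uroku Bessatsu} B37 (2013).
\end{thebibliography}

\end{document}
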